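\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm,hyperref}

\newtheorem{thm}{Theorem}
\numberwithin{thm}{section}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\numberwithin{equation}{section}

\def\R{\mathbb{R}}
\def\N{\mathbb{N}}
\def\cH{\mathcal{H}}
\def\Sac{\Sigma_{\mathrm{ac}}}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\dist}{dist}

\begin{document}

\title{On the Shamis--Sodin Inequalities for the Absolutely Continuous
Spectrum of Jacobi Matrices}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give short proofs of two theorems of Shamis and Sodin on general Jacobi
matrices: a bound on the measure of the absolutely continuous spectrum in an
interval, and the non-ergodic version of the Deift--Simon differential
inequality. Both are derived from one application of Cauchy's theorem, which
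computes the integral of the angle subtended by a segment. The first theorem
corresponds to a right angle, and the second to a straight angle.
\end{abstract}

\section{Introduction}

This note concerns the operators $J=J(a,b)$ on $\ell^2(\N)$ given by
\[
(J\psi)(n)=a(n-1)\psi(n-1)+b(n)\psi(n)+a(n)\psi(n+1)~,
\]
where the first term is absent for $n=1$. Throughout, $b$ is a bounded real
sequence, $\inf a(n)>0$, and $M=\sup a(n)<\infty$. We write $|\cdot|$ for the
Lebesgue measure, and set
\[ A_n=\big[a(1)\cdots a(n)\big]^{1/n}~. \]

The essential support $\Sac$ of the absolutely continuous spectrum consists of
the points $E$ at which $\im (J-E-i\epsilon)^{-1}(1,1)$ has a non-zero limit
as $\epsilon\downarrow0$. For a.e.\ $E$ this limit equals $\pi\,d\mu/dE$,
where $\mu$ is the spectral measure of the first basis vector $\delta_1$.
Thus $\Sac=\{d\mu/dE>0\}$ up to a null set.

Let $J_n$ be the restriction of $J$ to the first $n$ coordinates, let
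$\lambda_1,\dots,\lambda_n$ be its eigenvalues (we suppress their dependence
on $n$), and let $k_n(E)$ be the fraction of them lying in $(-\infty,E]$. When
$k_n$ converges almost everywhere, the limit is the integrated density of
states. We always represent such limits, including limits along subsequences,
by non-decreasing functions on $\R$.

\vspace{2mm}

For ergodic operators with $a\equiv1$, Deift and Simon \cite{DS} showed in
1983 that the integrated density of states $k$ satisfies
$2\pi\sin(\pi k)\,k'\geq1$ a.e.\ on $\Sac$, whence $|\Sac|\leq4$. In 2008
Poltoratski and Remling \cite{PR} obtained the bound $|\Sac|\leq4\liminf A_n$
with no ergodicity assumption. Two years later, Shamis and Sodin \cite{SS}
localised this bound to an interval, and removed ergodicity from the
differential inequality as well.

Our aim is to prove their results more simply. We state them with the
numbering of \cite{SS}. Given an interval $(E_L,E_R)$, possibly unbounded, let
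$d_j=\dist\big(b(j),(E_L,E_R)\big)$, and put
\[
I_n=\big\{1\leq j\leq n\,\big|\,d_j<2M+A_n\big\}~,\qquad
D_n=\prod_{1\leq j\leq n,\ j\notin I_n}(d_j-2M)~,
\]
an empty product being equal to $1$.

\begin{thm}[Shamis--Sodin]\label{thm:meas}
If $\liminf \#I_n/n=0$, the set $\Sac\cap(E_L,E_R)$ has measure zero.
Otherwise,
\[
\big|\Sac\cap(E_L,E_R)\big|\leq
4\liminf_{n\to\infty}\left[\frac{A_n^n}{D_n}\right]^{1/\#I_n}~.
\]
\end{thm}

When $a$ and $b$ have period $q$, the set $\Sac$ consists of $q$ closed bands
with disjoint interiors. We label them $B_1,\dots,B_q$, starting from the
rightmost one.

\begin{thm}[Deift--Simon, Shamis--Sodin]\label{thm:per}
In the periodic case,
\begin{equation}\label{eq:bands}
|B_j|\leq2A_q\left[\cos\frac{\pi(j-1)}{q}-\cos\frac{\pi j}{q}\right]~,
\qquad 1\leq j\leq q~.
\end{equation}
For each $j$, equality holds precisely when $a$ and $b$ are constant.
\end{thm}

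\begin{thm}[Shamis--Sodin]\label{thm:diff}
For a general $J$, suppose that $k_{n_i}\to k$ almost everywhere along a
sequence $n_i\uparrow\infty$. Then
\begin{equation}\label{eq:diff}
2\pi\cdot\liminf_{i\to\infty}A_{n_i}\cdot\sin\big(\pi k(E)\big)\,
\frac{dk(E)}{dE}\geq1\qquad\text{for a.e.\ $E\in\Sac$}~.
\end{equation}
If the whole sequence $k_n$ converges a.e.\ and $|\Sac|>0$, then $A_n$
converges too, and the lower limit in \eqref{eq:diff} becomes $\lim A_n$.
\end{thm}

The main step is the following integrated form of \eqref{eq:diff}. It is a
variant of \cite[Lemma 5.1]{SS} in which nothing is assumed to converge.

\begin{prop}\label{prop:main}
For any $J$ and any $-\infty\leq\alpha<\beta\leq\infty$,
\[
\big|\Sac\cap(\alpha,\beta)\big|\leq\liminf_{n\to\infty}
2A_n\big[\cos(\pi k_n(\alpha))-\cos(\pi k_n(\beta))\big]~.
\]
\end{prop}

The idea is to look at $f(z)=\det(z-J_n)^{1/n}$. Up to small errors,
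$|f|\geq A_n$ in the upper half-plane, with equality on $\Sac$. Hence
$f+A_n^2/f$ preserves the half-plane and sends a point $E\in\Sac$ to
$-2A_n\cos(\pi k_n(E))$. It also behaves like $z$ at infinity, and under such
a map the preimage of a real segment is no longer than the segment itself.

In \cite{SS}, Theorem~\ref{thm:diff} is reached through periodic
approximation. The proof uses subordinacy theory, Floquet theory, a
deformation of polynomials which closes the gaps, the Chebyshev alternation
theorem, and Szeg\H{o}'s theorem on the zeros of asymptotically extremal
polynomials. None of these enters our proofs of Theorems~\ref{thm:meas}
and~\ref{thm:diff}. Floquet theory appears only in Theorem~\ref{thm:per},
which is now a corollary.

The closest earlier approach is that of \cite{DS}, which rests on viewing the
Lyapunov exponent and the integrated density of states as conjugate harmonic
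functions; see \cite{PR} for the non-ergodic version of this framework. Our
$\log f$ is a finite-volume counterpart of that pair. Working with $J_n$
directly, we need neither the Lyapunov exponent and its boundary behaviour nor
the Weyl solutions. The splitting of the eigenvalues in Section~\ref{s:meas}
and the use of P\'olya's inequality there are taken from \cite{SS}. In that
proof the gain is that both inputs are established in a few lines, and that
the degenerate case needs no estimate of its own.

\section{Preliminaries}

The facts in this section are classical. We include the proofs.

\subsection{The characteristic polynomial}

Let $P_n(z)=\det(z-J_n)$. The first bound below comes from the identity behind
the Thouless formula \cite{Th}; for the second, see e.g.\ \cite{S1}.

\begin{lemma}\label{lem:det}
If $\im z>0$, then
\begin{equation}\label{eq:lower}
|P_n(z)|\geq a(1)\cdots a(n-1)\,\im z~.
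\end{equation}
For a.e.\ $E\in\Sac$,
\begin{equation}\label{eq:upper}
|P_n(E)|<nA_n^n\qquad\text{for all sufficiently large $n$}~.
\end{equation}
\end{lemma}

\begin{proof}
By Cramer's rule, the $(1,n)$ entry of $(z-J_n)^{-1}$ has modulus
$a(1)\cdots a(n-1)/|P_n(z)|$. Since $\|(z-J_n)^{-1}\|\leq1/\im z$, this gives
\eqref{eq:lower}.

The recurrence $P_n=(z-b(n))P_{n-1}-a(n-1)^2P_{n-2}$ shows by induction that
$P_n(J)\delta_1=A_n^n\delta_{n+1}$. Therefore
\[
\int\sum_{n\geq1}\left(\frac{P_n}{nA_n^n}\right)^2d\mu
=\sum_{n\geq1}\frac1{n^2}<\infty~.
\]
Thus \eqref{eq:upper} holds $\mu$-a.e., and hence Lebesgue-a.e.\ on
$\{d\mu/dE>0\}$.
\end{proof}

\subsection{The angle identity, and a corollary}

Let $\cH$ be the class of functions $F$, analytic in a neighbourhood of the
closed half-plane $\{\im z\geq0\}$, such that $\im F>0$ and $F(z)-z$ is
bounded on this closed half-plane. We use the principal branches of logarithms
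and powers. For real $t_1,\dots,t_m$ and $\epsilon>0$, the function
\begin{equation}\label{eq:root}
\prod_{j=1}^m(z+i\epsilon-t_j)^{1/m}
\end{equation}
belongs to $\cH$: its argument is an average of numbers from $(0,\pi)$, and it
equals $z(1+O(1/|z|))$ at infinity.

For real $u<v$ and $\im w>0$, the angle subtended at $w$ by $[u,v]$ is
\[ \theta_{u,v}(w)=\arg(w-v)-\arg(w-u)\in(0,\pi)~. \]
The next lemma is a form of Boole's identity \cite{Bo}, or of spectral
averaging (see \cite{GM}).

\begin{lemma}\label{lem:angle}
If $F\in\cH$, then
$\displaystyle\int_\R\theta_{u,v}(F(E))\,dE=\pi(v-u)$.
\end{lemma}

\begin{proof}
The function
\[
L(z)=\log\frac{F(z)-v}{F(z)-u}=\log\left(1-\frac{v-u}{F(z)-u}\right)
\]
is analytic on $\{\im z\geq0\}$, and $\im L=\theta_{u,v}(F)$. At infinity,
$L(z)=-(v-u)/z+O(|z|^{-2})$. Cauchy's theorem for a half-disc of radius $R$
yields
\[ \int_{-R}^RL(E)\,dE=i\pi(v-u)+O(1/R)~. \]
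Take imaginary parts and let $R\to\infty$.
\end{proof}

\begin{cor}[P\'olya \cite{P}]\label{cor:polya}
If $Q(E)=\prod_{j=1}^m(E-t_j)$ with $m\geq1$ and real $t_j$, then
$\big|\{E\in\R\mid|Q(E)|<r^m\}\big|\leq4r$ for every $r>0$.
\end{cor}

\begin{proof}
A diameter subtends an obtuse angle at the points inside its circle, so
$\theta_{-r,r}(w)>\pi/2$ when $|w|<r$. Lemma~\ref{lem:angle} for the function
\eqref{eq:root} therefore gives
\[
\frac\pi2\,\big|\{E\in\R\mid|Q(E+i\epsilon)|<r^m\}\big|\leq2\pi r~.
\]
As $\epsilon\downarrow0$, these sets increase to $\{|Q|<r^m\}$.
\end{proof}

This use of a half-disc is borrowed from the harmonic measure proof of
Kolmogorov's weak-type inequality.

\section{Proof of Proposition~\ref{prop:main}}

For $n\geq2$, set
\[
f_n(z)=\prod_{j=1}^n(z+in^{-4}-\lambda_j)^{1/n}~,\qquad
R_n=\left[\frac{a(1)\cdots a(n-1)}{n^5}\right]^{1/n}~.
\]
Then $f_n\in\cH$ and $R_n/A_n\to1$. By \eqref{eq:lower}, $|f_n|>R_n$ on
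$\{\im z\geq0\}$. It follows that
\[ F_n=f_n+\frac{R_n^2}{f_n}\in\cH~, \]
since $\im F_n=(1-R_n^2/|f_n|^2)\im f_n>0$ and $|F_n-f_n|<R_n$.

Let us evaluate $F_n$ on $\Sac$. The real points within distance $n^{-3}$ of
an eigenvalue of $J_n$ form a set of measure at most $2n^{-2}$. By the
Borel--Cantelli lemma, a.e.\ $E$ lies outside this set for all large $n$. For
such $E$ and $n$, each $\log(E+in^{-4}-\lambda_j)$ differs by at most $1/n$
from $\log|E-\lambda_j|+i\pi\mathbf{1}_{\{\lambda_j>E\}}$. Averaging over $j$,
we get
\[
f_n(E)=(1+o(1))\,|P_n(E)|^{1/n}\,e^{i\pi(1-k_n(E))}~.
\]
The bound $|f_n|>R_n$ from below and the bound \eqref{eq:upper} from above now
give
\begin{equation}\label{eq:mod}
|P_n(E)|^{1/n}=(1+o(1))A_n\qquad\text{for a.e.\ $E\in\Sac$}~.
\end{equation}
Consequently, for a.e.\ $E\in\Sac$,
\begin{equation}\label{eq:F}
F_n(E)=h_n(E)+o(1)~,\quad\text{where}\quad h_n(E)=-2A_n\cos(\pi k_n(E))~.
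\end{equation}

Fix $\eta>0$, and let $u_n=h_n(\alpha)-\eta$, $v_n=h_n(\beta)+\eta$. The
function $h_n$ is non-decreasing, so it maps $(\alpha,\beta)$ into
$[u_n+\eta,v_n-\eta]$. Hence \eqref{eq:F} implies that
\[
\theta_{u_n,v_n}(F_n(E))\to\pi\qquad
\text{for a.e.\ $E\in\Sac\cap(\alpha,\beta)$}~.
\]
By Fatou's lemma and Lemma~\ref{lem:angle},
\[
\pi\,\big|\Sac\cap(\alpha,\beta)\big|
\leq\liminf_{n\to\infty}\int_\R\theta_{u_n,v_n}(F_n(E))\,dE
=\pi\liminf_{n\to\infty}(v_n-u_n)~.
\]
It remains to let $\eta\downarrow0$. \qed

\section{Proof of Theorem~\ref{thm:meas}}\label{s:meas}

Write $S=\Sac\cap(E_L,E_R)$ and $m_n=\#I_n$. The off-diagonal part of $J_n$
has norm at most $2M$, so by the min-max principle we may label the
eigenvalues in such a way that $|\lambda_j-b(j)|\leq2M$. Then
\begin{equation}\label{eq:far}
\dist\big(\lambda_j,(E_L,E_R)\big)\geq d_j-2M>0\qquad
\text{for $j\notin I_n$}~.
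\end{equation}
In particular, $k_n(E_R)-k_n(E_L)\leq m_n/n$, and Proposition~\ref{prop:main}
gives $|S|\leq2\pi M\liminf m_n/n$. This proves the first assertion.

Now let $\liminf m_n/n>0$, so that $n^{1/m_n}\to1$. By \eqref{eq:upper} and
\eqref{eq:far}, almost every point of $S$ belongs to all but finitely many of
the sets
\[
S_n=\Big\{E\in\R\,\Big|\,\prod_{j\in I_n}|E-\lambda_j|<nA_n^n/D_n\Big\}~.
\]
Using Fatou's lemma and Corollary~\ref{cor:polya}, we obtain
\[
|S|\leq\liminf_{n\to\infty}|S_n|
\leq4\liminf_{n\to\infty}\left[\frac{nA_n^n}{D_n}\right]^{1/m_n}
=4\liminf_{n\to\infty}\left[\frac{A_n^n}{D_n}\right]^{1/m_n}~,
\]
as required. \qed

\section{Proof of Theorem~\ref{thm:per}}

We use the following standard facts on operators of period $q$ (see
\cite[Chapter 5]{S2}). The functions $k_n$ converge pointwise to a continuous
function $k$, which increases from $1-j/q$ to $1-(j-1)/q$ across $B_j$. On the
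bands, $2\cos\big(q\pi(1-k(E))\big)$ coincides with the discriminant
$\Delta(E)$, the trace of the transfer matrix over a period. For $q\geq2$ this
is a polynomial of the form
\begin{equation}\label{eq:disc}
A_q^q\Delta(E)=\prod_{l=1}^q(E-b(l))-E^{q-2}\sum_{l=1}^qa(l)^2
+(\text{terms of degree}<q-2)~.
\end{equation}

Let $h=-2A_q\cos(\pi k)$. Since $A_n\to A_q$, Proposition~\ref{prop:main}
shows that $h(E)-E$ is non-decreasing on $B_j$. Comparing the values at the
two endpoints gives \eqref{eq:bands}.

If $a$ and $b$ are constant, then $|\Sac|=4A_q$. This is the sum of the
right-hand sides of \eqref{eq:bands}, so equality holds for every $j$.

Conversely, suppose that equality holds for some $j$; we may assume that
$q\geq2$. Then $h(E)-E$ is constant on $B_j$, and after adding a constant to
$b$ we have $h(E)=E$ there. Let $T_q$ be the polynomial with
$T_q(\cos\phi)=\cos q\phi$. On $B_j$, and hence identically,
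\[
A_q^q\Delta(E)=2A_q^q\,T_q\big(E/(2A_q)\big)=E^q-qA_q^2E^{q-2}+\cdots~.
\]
Comparison with \eqref{eq:disc} gives $\sum b(l)=0$ and
$\frac12\sum b(l)^2+\sum a(l)^2=qA_q^2$. By the inequality between the
arithmetic and geometric means, $b$ vanishes and $a$ is constant. \qed

\section{Proof of Theorem~\ref{thm:diff}}

Let $A=\liminf A_{n_i}$, and let $X$ be the set of full measure on which
$k_{n_i}\to k$. For $E<E'$ in $X$, Proposition~\ref{prop:main} yields
\[
\frac{|\Sac\cap(E,E')|}{E'-E}\leq
2A\,\frac{\cos(\pi k(E))-\cos(\pi k(E'))}{E'-E}~.
\]
Almost every $E\in\Sac$ lies in $X$, is a point of density of $\Sac$, and is a
point of differentiability of the monotone function $k$. For such $E$, letting
$E'\downarrow E$ within $X$ gives \eqref{eq:diff}.

Finally, suppose that $k_n\to k$ a.e.\ and that $|\Sac|>0$; we check that
$\lim A_n$ exists. By Egoroff's theorem, \eqref{eq:mod} holds uniformly on a
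bounded set $K$ with $|K|>0$. Taking logarithms and integrating over $K$, we
find that
\[
|K|\log A_n=\int U(t)\,dk_n(t)+o(1)~,\qquad U(t)=\int_K\log|E-t|\,dE~.
\]
The function $U$ is continuous, because the logarithm is locally integrable.
The measures $dk_n$ are supported in $[-\|J\|,\|J\|]$ and converge weakly.
Hence $A_n$ converges. \qed

\end{document}
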